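\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\DD}{\mathbb D}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Id}{Id}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\title[Diffeomorphisms with trapped plaques]{A short proof of the classification of partially hyperbolic diffeomorphisms with trapped plaques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Potrie states that a dynamically coherent partially hyperbolic diffeomorphism with trapped center-stable plaques is homotopic to a linear Anosov automorphism of a torus, provided the manifold is a torus or the unstable bundle is one-dimensional. We show by an example on $\TT^3$ that the statement is false as written: it omits a compatibility condition between the plaques on which its proof relies. With this condition included, we prove both cases directly, without an expansive quotient, a spectral decomposition or the specification property.
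\end{abstract}

\maketitle

\section{Introduction}

This note has two aims: to simplify the proof of the main theorem of \cite{Pot}, and to correct its statement. That theorem extends results of Franks, Newhouse and Manning \cite{Franks,Newhouse,Manning} to diffeomorphisms whose center-stable leaves are contracted only at a large scale.

Let $M$ be a closed connected manifold of dimension $d$. A $C^1$-diffeomorphism $f:M\to M$ is \emph{partially hyperbolic} if $Df$ preserves a continuous splitting $TM=E^{cs}\oplus E^u$ into non-zero bundles and, for some $N\geq1$,
$$\|Df^Nv^u\|>\max\{1,\|Df^Nv^{cs}\|\}$$
for all unit vectors $v^u\in E^u$, $v^{cs}\in E^{cs}$ at a common point. The bundle $E^u$ is then tangent to an invariant foliation $\cW^u$ (\cite{HPS}). One calls $f$ \emph{dynamically coherent} when $E^{cs}$ is also tangent to an invariant foliation $\cW^{cs}$.

A \emph{plaque family} assigns to each $x\in M$, continuously in the $C^1$ topology, an embedding of the closed unit ball of dimension $\dim E^{cs}$ into $\cW^{cs}(x)$ which sends $0$ to $x$. Write $\overline D_x$ and $D_x$ for the images of the closed and open balls. The \emph{trapping property} of \cite{Pot} asks for a plaque family with
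\begin{equation}\tag{T}
f(\overline D_x)\subset D_{f(x)}\qquad\text{for all }x\in M.
\end{equation}
We call the plaques \emph{compatible} if
\begin{equation}\tag{C}
y\in D_x,\ z\in D_y\quad\Longrightarrow\quad f^n(z)\in D_{f^n(x)}\ \text{ for some }n\geq0.
\end{equation}
This does not require small plaques. It holds, for instance, if leafwise distances satisfy $d^{cs}(f(x),f(y))\leq\theta\, d^{cs}(x,y)+c$ with $\theta<1$, and each $D_x$ contains the leafwise ball about $x$ of a fixed radius larger than $c/(1-\theta)$. Anosov diffeomorphisms are the case $c=0$.

\subsection{Statement of results}

\begin{teo}\label{main}
Let $f:M\to M$ be a dynamically coherent partially hyperbolic diffeomorphism with a plaque family satisfying \textup{(T)} and \textup{(C)}. Suppose that $M$ is homeomorphic to $\TT^d$ or that $\dim E^u=1$. Then $M$ is homeomorphic to $\TT^d$ and $f$ is homotopic to a linear Anosov automorphism.
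\end{teo}

Theorem 1.1 of \cite{Pot} is this statement without (C). We do not prove that version, because it is false.

\begin{prop}\label{example}
There is a dynamically coherent partially hyperbolic diffeomorphism of $\TT^3$ with $\dim E^u=1$ which satisfies \textup{(T)} and whose action on $H_1(\TT^3,\ZZ)$ has $1$ as an eigenvalue.
\end{prop}

The discrepancy comes from \cite[Lemma 3.1]{Pot}, on which the rest of the proof there depends. It asserts that $f^n(\overline D_y)\subset D_{f^n(x)}$ for every $y\in\cW^{cs}(x)$ and all large $n$. This does not follow from (T). In the presence of (T) it is \emph{equivalent} to (C): one implication is immediate and the other is Lemma \ref{exhaust} below. So Theorem \ref{main} covers every diffeomorphism to which the argument of \cite{Pot} applies, under any repair of the definition which makes that lemma true. It also includes $d=2$.

The proof in \cite{Pot} builds an expansive quotient with local product structure and transfers the theory of Anosov diffeomorphisms to it. We work in $M$ throughout and use no result of \cite{Pot}.

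For $\dim E^u=1$, the argument of \cite{Pot} uses the spectral decomposition, Newhouse's argument, Haefliger's argument, Franks' global product structure and H\"older's theorem. Hiraide \cite{Hiraide} simplified the Anosov case, and his method is adapted to compact center foliations in \cite{Bohnet,DM}. One can also invoke the structure theorem for foliations without holonomy \cite[VIII.2.2.1]{HH} followed by H\"older's theorem, as in \cite[Section 2]{Zhang}. We replace these tools by one estimate: unstable arcs related by holonomy grow at the same rate, up to a uniform constant (Lemma \ref{growth}). It both excludes proper invariant sublaminations and produces an invariant transverse length. Several ideas around this estimate are classical. The study of boundary leaves comes from \cite{Newhouse,Hiraide}, and measuring arcs by their normalized growth from \cite{Margulis} (see also \cite{RS}). The passage from a transverse measure to a flow preserving the foliation is due to Sacksteder \cite{Sacksteder}. As we recall it, Hiraide's proof also makes use of a transverse measure.

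On the torus we keep the Lefschetz count of \cite{Manning,Pot}. The usual second ingredient is the estimate $c_1e^{nh}\leq P_n\leq c_2e^{nh}$ for the number of periodic points, which rests on spectral decomposition and specification (\cite[Sections 18.5--18.6]{KH}). We observe that $P_n\leq CP_{n+k}$, for a single $k$ with $P_k\neq0$, is enough. This inequality follows from the usual gluing of two periodic orbits, with the orbits told apart by their Nielsen classes.

Besides elementary facts on foliations and algebraic topology, we quote two results. The first is the Lefschetz formula: the total fixed point index of a self-map of $\TT^d$ which induces $A$ on $H_1$ is $\det(\Id-A)$. See \cite[VII.5--6]{Dold} for the formula and the basic properties of the index. The second is the topological rigidity of tori: \emph{a closed manifold homotopy equivalent to $\TT^d$ is homeomorphic to $\TT^d$}. This is classical for $d=2$; see \cite{Waldhausen,MT} for $d=3$, \cite[Section 11.5]{FQ} for $d=4$ and \cite{HW} for $d\geq5$. As in \cite{Pot,Zhang}, rigidity serves only to pass from a homotopy equivalence to a homeomorphism.

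Section \ref{s.plaques} contains two lemmas on plaques, and Section \ref{s.proof} proves Theorem \ref{main}. The example is in Appendix \ref{s.example}, which can be read independently.

\section{Notation}

Foliations are continuous, with $C^1$ leaves tangent to a continuous distribution. We write $d^u$ for the distance in unstable leaves and $\cW^u_\eps(x)$ for the closed $d^u$-ball of radius $\eps$. The plaque $D_x$ is open in its leaf, with frontier $\partial D_x=\overline D_x\setminus D_x$.

A \emph{product chart} is a topological chart in which $\cW^{cs}$ is horizontal and $\cW^u$ is vertical. These exist near every point by transversality. They also exist along any closed disk embedded in a center-stable leaf, because a disk carries no holonomy.

Outside the appendix we assume (T) and (C). By (T), once $f^n(z)\in D_{f^n(x)}$ holds, it holds for all larger $n$. So both hypotheses pass to positive iterates of $f$. A matrix is hyperbolic if one of its positive powers is. We may therefore replace $f$ by an iterate and assume that, for some $\Lambda$,
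$$2\|v\|\leq\|Df\,v\|\leq\Lambda\|v\|\qquad\text{for all }v\in E^u.$$

\section{Two properties of the plaques}\label{s.plaques}

The first lemma is the only place where (C) is invoked.

\begin{lema}\label{exhaust}
The leaf $\cW^{cs}(x)$ is the increasing union of the open disks $f^{-n}(D_{f^n(x)})$, $n\geq0$. In particular it is contractible and non-compact.
\end{lema}

\begin{proof}
The disks increase by (T). Let $U$ be their union and let $y\in U$, say $f^n(y)\in D_{f^n(x)}$. If $z\in D_y$ then $f^n(z)\in D_{f^n(y)}$, so $z\in U$ by (C). By compactness, every $D_y$ contains a leafwise ball about $y$ of a fixed radius. Hence $U$ is the whole leaf. Each compact subset of the leaf lies in one of the disks, so its homotopy groups vanish and it is contractible. A contractible manifold of positive dimension without boundary is not compact.
\end{proof}

\begin{lema}\label{local}
There are $\eps,\delta>0$ such that:
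\begin{itemize}
\item[(a)] distinct points of one closed plaque are never at unstable distance $\leq2\eps$;
\item[(b)] if $n\geq1$ and $d(f^n(x),x')<\delta$, there is a continuous map $\pi:f^n(\overline D_x)\to D_{x'}$ with $\pi(z)\in\cW^u_\eps(z)$ for all $z$.
\end{itemize}
\end{lema}

\begin{proof}
The closed plaques form a $C^1$-compact family of embedded disks transverse to $E^u$, which gives (a). Since $f^n(\overline D_x)\subset f(\overline D_{f^{n-1}(x)})$, it suffices to prove (b) for $n=1$. For $z\in f(\overline D_x)$, the ball $\cW^u_\eps(z)$ meets the open plaque $D_{f(x)}$ transversally at $z$. Transverse intersections persist, and such pairs $(x,z)$ form a compact set. So there is a uniform $\delta$ such that $\cW^u_\eps(z)$ meets $D_{x'}$ whenever $d(f(x),x')<\delta$. By (a), the intersection point $\pi(z)$ is the only point of $\cW^u_\eps(z)\cap\overline D_{x'}$. Thus $\pi$ has compact graph and is continuous.
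\end{proof}

\section{The manifold and the homotopy class}\label{s.proof}

We prove the following two statements, independently of each other.

\begin{teo}\label{codim1}
If $\dim E^u=1$, then $M$ is homotopy equivalent to $\TT^d$.
\end{teo}

\begin{teo}\label{torus}
If $M$ is homeomorphic to $\TT^d$, then the matrix $A$ induced by $f$ on $H_1(M,\ZZ)$ has no eigenvalue of modulus one.
\end{teo}

A self-map of $\TT^d$ is homotopic to its linear part. So these two statements and the rigidity of tori give Theorem \ref{main}.

\subsection{Proof of Theorem \ref{codim1}}

The unstable leaves are lines. An \emph{arc} will be a compact non-degenerate segment $J$ of one of them, and $|J|$ its length. Fix finitely many product charts $\overline\DD^{d-1}\times[0,1]$, called \emph{boxes}, whose interiors cover $M$. Fix $\rho>0$ so that each arc of length $\leq\rho$ is a vertical segment in the interior of a box.

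Two arcs are \emph{parallel} if they are vertical segments of one box with the same interval of heights. Let $\sim$ be the equivalence relation which this generates. A chain of parallel arcs from $I$ to $J$ gives a homeomorphism $H:I\to J$ with $I'\sim H(I')$ for all subarcs $I'$. It also gives center-stable paths $\gamma_x$ from $x$ to $H(x)$, depending continuously on $x\in I$.

\begin{lema}\label{growth}
There is $C>0$ such that, whenever $I\sim J$, one has $|f^n(J)|\leq C|f^n(I)|$ for all sufficiently large $n$.
\end{lema}

\begin{proof}
There is $\eta>0$ such that, if $d(x,x')<\eta$, no arc of length exactly $\eps$ joins $\overline D_x$ to $\overline D_{x'}$. Otherwise a limit of such arcs would contradict Lemma \ref{local}(a).

Let $I_n$ be the set of $x\in I$ with $f^n(\gamma_x)\subset D_{f^n(x)}$. This inclusion says that $f^n(\gamma_x)$ misses $\partial D_{f^n(x)}$, so $I_n$ is open in $I$. The sets $I_n$ increase and cover $I$ by Lemma \ref{exhaust}. Hence $I_n=I$ for large $n$.

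For such $n$, the homeomorphism $f^nHf^{-n}:f^n(I)\to f^n(J)$ sends each point $x$ into $D_x$. By the choice of $\eta$ and the intermediate value theorem, it sends arcs of length $<\eta$ to arcs of length $<\eps$. Therefore
$$|f^n(J)|\leq\eps\,\big(|f^n(I)|/\eta+1\big).$$
Since $|f^n(I)|\to\infty$, we can take $C=2\eps/\eta$.
\end{proof}

\begin{lema}\label{minimal}
A closed set $K=f(K)$ which is a union of center-stable leaves is empty or equal to $M$.
\end{lema}

\begin{proof}
We show that $K$ is open. We may assume that $E^u$ has an orientation preserved by $f$, by passing to the double cover formed by the unit vectors of $E^u$. Indeed $Df$ induces a lift of $f$, boxes and leaves lift homeomorphically, and Lemma \ref{growth} is unaffected.

For $x\in K$, let $\tau(x)\in[0,\infty]$ be the infimum of the lengths of positively oriented arcs from $x$ to another point of $K$. Then $\tau(f(x))\geq2\tau(x)$. In a box, $K$ has the form $\overline\DD^{d-1}\times K_0$ with $K_0$ closed. So on each leaf of $K$, the function $\tau$ is everywhere zero or everywhere positive. Suppose that $K$ is not open. Then some $K_0$ has a complementary interval with an endpoint in $K_0\cap(0,1)$. After reversing the orientation if necessary, we obtain a leaf $L\subset K$ on which $\tau>0$.

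\emph{The set $\{\tau>\rho\}$ lies in a finite union $Z$ of horizontal disks of boxes.} Indeed, if $\tau(x)>\rho$, the positive arc of length $\rho$ from $x$ is vertical in some box, and its interval of heights meets $K_0$ only at the height of $x$. The lengths of these intervals are bounded below. In a given box, two of them with different initial points are disjoint. So only finitely many heights occur.

The forward orbit of a point of $L$ eventually stays in $Z$. Thus $f^k(L)=L$ for some $k\geq1$, which we take so large that $2^k>C$. By Lemma \ref{exhaust} there is a closed $C^1$ disk $B\subset L$ containing $Z\cap L$. For $y\in L\setminus B$, let $J_y$ be the positive arc from $y$ to the next point of $K$. Its length is at most $\rho$, so $J_{y'}$ is parallel to $J_y$ when $y'$ is near $y$ in $L$. Hence the class of $J_y$ is constant on each component of $L\setminus B$. There are at most two components, since each contains a component of an outer collar of the sphere $\partial B$.

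As $L$ is not compact, there is $y\in L$ with $y$, $f^k(y)$, $f^{2k}(y)$ all outside $B$. Two of these lie in the same component. This gives an arc $J$ with $J\sim f^m(J)$, where $m\in\{k,2k\}$. By Lemma \ref{growth}, for large $n$,
$$2^m|f^n(J)|\leq|f^{n+m}(J)|\leq C|f^n(J)|,$$
which contradicts $2^k>C$.
\end{proof}

\begin{lema}\label{length}
There is a positive function $\nu$ on arcs which is additive under subdivision, is constant on $\sim$-classes, and tends to zero with the length of the arc.
\end{lema}

\begin{proof}
Choose a vertical segment $T_i$ of full height in each box. Fix a non-principal ultrafilter $\omega$ on the positive integers and set
$$\mu(J)=\lim_{n\to\omega}\frac{|f^n(J)|}{\sum_i|f^n(T_i)|}.$$
An arc of length $\leq\rho$ is parallel to a subarc of some $T_i$, so it has $\mu\leq C$ by Lemma \ref{growth}. Thus $\mu$ is finite and additive, and
$$\sum_i\mu(T_i)=1,\qquad 2\mu(J)\leq\mu(f(J))\leq\Lambda\mu(J),\qquad \mu(J)\leq C\mu(I)\ \text{ if }I\sim J.$$
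If $|J|\leq\Lambda^{-j}\rho$, then $\mu(J)\leq2^{-j}\mu(f^j(J))\leq2^{-j}C$. So $\mu(J)\to0$ as $|J|\to0$.

Let $O$ be the union of the arcs with $\mu=0$, with their endpoints removed. By the third displayed property, $O$ is open and is a union of center-stable leaves. By the second, $f(O)=O$. By the first and the compactness of the $T_i$, we have $O\neq M$. Lemma \ref{minimal} applied to $M\setminus O$ gives $O=\emptyset$, so $\mu$ is positive.

Finally, put $\nu(J)=\sup\sum_j\mu(J_j')$, the supremum being over all finite subdivisions of $J$ into arcs $J_j$ and all choices of $J_j'\sim J_j$. Then $\mu\leq\nu\leq C\mu$. Equivalences carry subdivisions to subdivisions, so $\nu$ is constant on classes. For the same reason, a subdivision can be refined without changing the sum, so $\nu$ is additive.
\end{proof}

Reparametrize the height in each box by $\nu$. On overlaps, the new heights are locally related by isometries of $\RR$. Continuing one of them over the universal cover gives a continuous function $h:\tilde M\to\RR$, locally equal to a height up to an isometry, and a homomorphism $\sigma:\pi_1(M)\to\operatorname{Isom}(\RR)$ with $h\circ\gamma=\sigma(\gamma)\circ h$.

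Move points of $\tilde M$ along unstable leaves so that $h$ increases at unit speed. In each lifted box this is a vertical translation, so it defines a continuous local flow $\varphi_t$. As $M$ is compact, the flow is defined for a uniform time, hence for all time. Since $h\circ\varphi_t=h+t$, for each $s$ the map
$$h^{-1}(s)\times\RR\to\tilde M,\qquad(x,t)\mapsto\varphi_t(x)$$
is a homeomorphism. So $h^{-1}(s)$ is connected. Being locally a horizontal disk, it is a single lifted center-stable leaf. By Lemma \ref{exhaust}, it is contractible and projects injectively to $M$.

It follows that $\tilde M$ is contractible, and that no deck transformation $\gamma\neq1$ preserves a level of $h$. For such $\gamma$ the isometry $\sigma(\gamma)$ has no fixed point, so it is a non-zero translation. The finitely generated group $\pi_1(M)$ therefore embeds in $\RR$ and is isomorphic to some $\ZZ^r$. Hence $M$ is homotopy equivalent to $\TT^r$, and homology with $\ZZ/2$ coefficients gives $r=d$. \qed

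\subsection{Proof of Theorem \ref{torus}}

The derivatives of the plaques at their centers trivialize $E^{cs}$, and $M$ is orientable. So $E^u$ is orientable, and after replacing $f$ by $f^2$ we assume that its orientation is preserved. Put
$$P_n=|\det(A^n-\Id)|.$$

\begin{lema}\label{count}
For $n\geq1$, exactly $P_n$ center-stable leaves meet $\Fix(f^n)$. If $p,q\in\Fix(f^n)$ lie in the same leaf, then $q\in D_p$.
\end{lema}

\begin{proof}
By Lemma \ref{exhaust}, $q=f^{jn}(q)\in D_{f^{jn}(p)}=D_p$ for large $j$. This is the second claim.

Take a product chart along $\overline D_p$. The map $f^n$ preserves both foliations and sends $\overline D_p$ into $D_p$. So, for a small open ball $V$ about $p$ in $\cW^u(p)$, it is given on $D_p\times V$ by $f^n|_{D_p}\times f^n|_V$. The second factor fixes only $p$. Hence $\Fix(f^n)\cap\cW^{cs}(p)$ is open in the compact set $\Fix(f^n)$, and there are finitely many such sets.

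The index of each is the product of the indices of the two factors. The first factor maps an open disk into a compact subset of itself, so it has index $1$. The derivative of the second at $p$ is expanding with positive determinant, so its index is $(-1)^{\dim E^u}$. The Lefschetz formula now gives the first claim.
\end{proof}

\begin{lema}\label{glue}
Let $n,k\geq1$, $d(f^n(x),x')<\delta$ and $d(f^k(x'),x)<\delta$. Then there are $y\in D_x$ and $q\in\Fix(f^{n+k})\cap\cW^u(y)$ with $d^u(f^n(y),f^n(q))\leq4\eps$.
\end{lema}

\begin{proof}
Lemma \ref{local}(b) gives $\pi':f^n(\overline D_x)\to D_{x'}$ and $\pi:f^k(\overline D_{x'})\to D_x$. By Brouwer's theorem, $\pi f^k\pi'f^n:\overline D_x\to D_x$ has a fixed point $y$. Put $z=f^n(y)$. Both $z$ and $f^{-n-k}(z)=f^{-k}(y)$ lie in $\cW^u_\eps(\pi'(z))$. So $f^{-n-k}$ is a $\frac12$-contraction of the complete space $\cW^u(z)$ which moves $z$ by at most $2\eps$. Its fixed point $w$ satisfies $d^u(z,w)\leq4\eps$. Take $q=f^{-n}(w)$.
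\end{proof}

\begin{lema}\label{monotone}
There are $k\geq1$ and $C'>0$ such that $P_k\neq0$ and $P_n\leq C'P_{n+k}$ for all $n\geq1$.
\end{lema}

\begin{proof}
By compactness, $d(f^n(x),x)<\delta$ for some $x$ and $n\geq1$. Lemma \ref{glue}, with $x'=x$ and $k=n$, shows that periodic points exist. Choose finitely many of them so that every periodic point is at distance $<\delta$ from a chosen one, and let $k$ be a common period of the chosen points. Then $P_k\neq0$ by Lemma \ref{count}.

Identify $M$ with $\RR^d/\ZZ^d$ by a homeomorphism, and let $F$ be a lift of $f$. Call a path \emph{short} if it lies in a plaque, or lies in an unstable leaf and has length at most $5\eps$. By compactness, lifts of short paths have Euclidean diameter at most some constant $R$.

Fix $n$ with $P_n\neq0$. The lattice $\Gamma=(A^n-\Id)\ZZ^d$ has index $P_n$ in $\ZZ^d$. The map $F^n-\Id$ differs from the isomorphism $A^n-\Id$ by a $\ZZ^d$-periodic map. It is therefore onto, by Brouwer's theorem, and induces a surjection
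$$\Delta:M\to\RR^d/\Gamma.$$
If a path and its image under $f^n$ are both short, the values of $\Delta$ at its endpoints are at distance at most $2R$.

By Lemma \ref{count}, $\Fix(f^{n+k})$ is covered by plaques $D_{p_j}$, $1\leq j\leq P_{n+k}$. Given $v\in\ZZ^d/\Gamma$, choose $x$ with $\Delta(x)=v$. Then $f^n(x)=x$, so there is $x'\in\Fix(f^k)$ with $d(x,x')<\delta$. Take $y$ and $q$ from Lemma \ref{glue}, and $j$ with $q\in D_{p_j}$. Join $x$ to $y$ in $D_x$, then $y$ to $q$ by the $f^n$-preimage of a short unstable path, then $q$ to $p_j$ in $D_{p_j}$. These three paths and their images under $f^n$ are short. Hence $v$ is within $6R$ of $\Delta(p_j)$.

So $P_{n+k}$ closed balls of radius $6R$ cover the $P_n$ points of $\ZZ^d/\Gamma$. Each contains at most $C'=(12R+1)^d$ of them.
\end{proof}

Suppose now that $A$ has an eigenvalue of modulus one. By recurrence of rotations of a torus, there is a sequence of integers $m\to\infty$ along which $\lambda^m\to1$ for all such eigenvalues $\lambda$ at once. No eigenvalue satisfies $\lambda^k=1$, since $P_k\neq0$. So, along this sequence, each eigenvalue $\lambda$ of $A$ satisfies
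$$\frac{|\lambda^m-1|}{|\lambda^{m-k}-1|}\longrightarrow
\begin{cases}|\lambda|^k&\text{if }|\lambda|>1,\\ 1&\text{if }|\lambda|<1,\\ 0&\text{if }|\lambda|=1.\end{cases}$$
Multiplying over the eigenvalues gives $P_m/P_{m-k}\to0$, against Lemma \ref{monotone}. \qed

\appendix

\section{Trapped plaques which are not compatible}\label{s.example}

We prove Proposition \ref{example} with the product of an Anosov automorphism and a Morse--Smale map of the circle. In the circle, the plaque of a source reaches past the two adjacent sinks, and the plaque of a sink reaches past the next sink on each side.

\subsection{The diffeomorphism}

Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with eigenvalues $\lambda>2$ and $\lambda^{-1}$, and let $e$ be a unit stable eigenvector. Let
$$g(t)=t+\tfrac1{10}\sin(2\pi t).$$
This map is odd, commutes with integer translations, preserves $[0,1]$ and has $0<g'<2$. Consider $f=A\times g$ on $\TT^2\times\RR/3\ZZ$. It is partially hyperbolic, with $E^u$ the unstable line of $A$ and $E^{cs}$ spanned by $e$ and $\partial_t$. It is dynamically coherent, with leaves $(p+\RR e)\times\RR/3\ZZ$. Its action on homology is $A\oplus1$.

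\subsection{The plaques}

Let $b=\frac34$ on $[0,\frac14]$ and $b=\frac74$ on $[\frac13,1]$, with $b$ affine on $[\frac14,\frac13]$. Extend $b$ continuously to $\RR$ by $b(t+1)=b(t)+1$. Then $0<b(t)-t<\frac32$. Moreover $g(b(t))<b(g(t))$ for all $t$, as we check on $[0,1]$:
\begin{itemize}
\item if $0\leq t\leq\frac14$, then $g(b(t))=g(\frac34)<\frac34\leq b(g(t))$;
\item if $\frac14\leq t\leq1$, then $g(t)\geq\frac7{20}>\frac13$, so $g(b(t))\leq g(\frac74)<\frac74=b(g(t))$.
\end{itemize}
Put $a(t)=-b(-t)$. Then $a(t)<t<b(t)$ and $b(t)-a(t)<3$. Since $g$ is odd,
$$g\big([a(t),b(t)]\big)\subset\big(a(g(t)),\,b(g(t))\big).$$

Let $\psi_t:[-1,1]\to[a(t),b(t)]$ be the M\"obius map sending $-1,0,1$ to $a(t),t,b(t)$. For $x=(p,t)$ define
$$\Phi_x:[-1,1]^2\to\cW^{cs}(x),\qquad\Phi_x(r,s)=(p+re,\psi_t(s)).$$
These maps are embeddings, because $e$ has irrational slope and $b(t)-a(t)<3$. They send $0$ to $x$ and depend continuously on $x$ in the $C^1$ topology. The maps
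$$\Phi_{f(x)}^{-1}\circ f\circ\Phi_x(r,s)=\big(r/\lambda,\ \psi_{g(t)}^{-1}\circ g\circ\psi_t(s)\big)$$
fix $0$ and send the closed square into a compact subset $S$ of the open square, independent of $x$. Choose a smooth closed disk in the square which contains $S$ in its interior, and parametrize it by the unit disk, fixing $0$. The restrictions of the $\Phi_x$ to this disk form a plaque family satisfying (T). This proves Proposition \ref{example}. \qed

\medskip

Condition (C) fails at the fixed points $x=(0,0)$, $y=(0,\frac12)$ and $z=(0,1)$: here $y\in D_x$ and $z\in D_y$, but $z\notin D_x$. The step which breaks down in the proof of \cite[Lemma 3.1]{Pot} is the passage from $f(\overline D_y)\subset D_{f(z)}$ and $f^n(\overline D_z)\subset D_{f^n(x)}$ to $f^{n+1}(\overline D_y)\subset D_{f^{n+1}(x)}$. It requires control of the iterates of $D_{f(z)}$, whereas the second inclusion controls only those of the smaller set $f(\overline D_z)$.

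\end{document}
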